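\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\overline B}
\newcommand{\bdry}{\operatorname{bdry}}

\begin{document}

\title[The union of uniform closed balls conjecture in Banach spaces]{The union of uniform closed balls conjecture in Banach spaces: optimal radius and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Euclidean space, a closed set satisfying the interior $r$-sphere
condition is a union of closed balls of radius $r/2$. We show that in
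Banach spaces even the weak version of this statement, which asks for
some common radius, is false. It fails for a generic norm in every
dimension at least three, and for every equivalent norm on an
infinite-dimensional $L^p$ space with $p\neq2$. An infinite-dimensional
space in which it holds must have type $2-\varepsilon$ and cotype
$2+\varepsilon$ for all $\varepsilon>0$. In the positive direction, the
radius $r/2$ works in every normed plane, and the radius
$r/(1+\kappa(X))$ works in every Banach space $X$ for which
$\kappa(X)$, a measure of the failure of the parallelogram law, is
finite. For every $X$, the latter radius is exactly the optimal one in
$L^2([0,1];X)$. Hence the weak conjecture holds in that space if and
only if $X$ is $2$-uniformly convex and $2$-uniformly smooth, and it
holds there with radius $r/2$ if and only if $X$ is a Hilbert space.
\end{abstract}
\maketitle

\section{Introduction and main results}

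Let $X$ be a nonzero real Banach space, let $S\subset X$ be nonempty
and closed, and let $r>0$. The set $S$ satisfies the \emph{interior
$r$-sphere condition} when each of its boundary points belongs to a
closed ball of radius $r$ lying in $S$. For $a>0$, write $S_a$ for the
union of all closed balls of radius $a$ lying in $S$. The equality
$S=S_r$ implies the interior $r$-sphere condition. Interior ball
properties of this kind are used in the study of attainable sets and
minimum-time functions \cite{CC2006,CF2006}.

In 2009, Nour, Stern, and Takche \cite{NST2009} observed that the two
properties differ in the Euclidean plane. They conjectured that in
$\R^n$ the interior $r$-sphere condition still forces $S=S_{r'}$ for
some $r'>0$. This is the \emph{weak version} of the union of uniform
closed balls conjecture, and they proved it in 2011 with $r'=r/2$
\cite{NST2011}. The \emph{strong version} \cite{NST2011DCDS} proposed a
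value for the best radius. Nour and Takche \cite{NTplane} confirmed it
in the plane, where the best radius is $r/\sqrt3$. Nour \cite{Nour2026}
then disproved it for $n\geq3$ by showing that $r/2$ is optimal in each
such dimension. Related covering theorems were obtained by Nacry and
Thibault \cite{NaTh} for complements of prox-regular sets in Hilbert
spaces, and by Nour and Takche \cite{NT2024} under an extended exterior
sphere condition.

All these results concern norms given by an inner product. Much of the
surrounding theory of prox-regular and weakly convex sets extends to
uniformly convex and uniformly smooth spaces
\cite{BR2010,BTZ2006,Ivanov2015}, so one might expect the weak
conjecture to extend as well. We know of no earlier result on it for
other norms, even in the plane.

The aim of this paper is to show that the conjecture is closely tied to
Hilbert geometry as soon as the dimension exceeds two, and to determine
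how the optimal radius depends on the norm. We say that the weak
conjecture \emph{holds in $X$} if every nonempty closed $S\subset X$
satisfying the interior $r$-sphere condition equals $S_{r'}$ for some
$r'>0$. Define
\[
\rho(X)=\sup\bigl\{a>0: S=S_a\text{ for all $S$ with the interior
$1$-sphere condition}\bigr\},
\]
with $\sup\emptyset=0$. The weak conjecture holds in $X$ exactly when
$\rho(X)>0$; see Lemma~\ref{lem:glue}. Next, put
\[
\Delta(x;e)=\|x+e\|^2+\|x-e\|^2-2\|x\|^2,
\]
and
\[
\kappa(X)=\inf\bigl\{K>0:\Delta(x;e)\leq K\Delta(y;e)
\text{ for all }x,y,e\in X\bigr\}\in[1,\infty].
\]
Since $\Delta(0;e)=2\|e\|^2$, we have $\kappa(X)=1$ if and only if the
parallelogram law holds. Likewise, $\kappa(X)<\infty$ if and only if
$\Delta(x;e)$ lies between two fixed positive multiples of $\|e\|^2$,
that is, if and only if $X$ is $2$-uniformly convex and $2$-uniformly
smooth in the sense of \cite{BCL}. This includes every $C^2$ norm on
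$\R^n$ whose unit sphere has positive curvature.

\begin{theorem}\label{thm:exact}
Let $X$ be a nonzero Banach space.
\begin{enumerate}
\item[(i)] If $\kappa(X)<\infty$, then every nonempty closed set
$S\subset X$ satisfying the interior $r$-sphere condition is the union
of closed balls of radius $r/(1+\kappa(X))$.
\item[(ii)] If $Z=\ell^2(X)$ or $Z=L^2([0,1];X)$, then, with
$1/\infty=0$,
\[
\rho(Z)=\frac1{1+\kappa(X)}.
\]
\end{enumerate}
In particular, the weak conjecture holds in $Z$ if and only if $X$ is
$2$-uniformly convex and $2$-uniformly smooth, in which case $X$ is
isomorphic to a Hilbert space. It holds in $Z$ with radius $r/2$ if and
only if $X$ is a Hilbert space.
\end{theorem}

The second result applies to arbitrary infinite-dimensional spaces and
is unaffected by renorming.

\begin{theorem}\label{thm:type}
If the weak conjecture holds in an infinite-dimensional Banach space
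$X$, then $X$ has type $p$ for every $p<2$ and cotype $q$ for every
$q>2$. In particular, it fails for every equivalent norm on a space
containing an isomorphic copy of $c_0$ or of $\ell^p$, where
$1\leq p<\infty$ and $p\neq2$.
\end{theorem}

Thus an infinite-dimensional Lebesgue space $L^p$ or Sobolev space
$W^{k,p}$ admits an equivalent norm for which the weak conjecture holds
only when $p=2$. The third result identifies the dimension in which
failure begins.

\begin{theorem}\label{thm:dim}
Let $X$ be a Banach space.
\begin{enumerate}
\item[(i)] If $\dim X=2$, then every nonempty closed set $S\subset X$
satisfying the interior $r$-sphere condition is the union of closed
balls of radius $r/2$.
\item[(ii)] If $3\leq\dim X\leq\infty$, then the weak conjecture fails
for all norms in a dense $G_\delta$ subset of the space of equivalent
norms on $X$, with the topology of uniform convergence on bounded sets.
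\end{enumerate}
\end{theorem}

All our counterexamples come from finite sets that we call
\emph{traps}. A trap meets every ball of a given small radius containing
the origin, while each of its points is the meeting point of two
opposite unit balls avoiding the other points. The traps we use are
nearly flat, a feature suggested by the degenerating tetrahedra of
\cite{Nour2026}. The new mechanism is that the curvature of a
non-Euclidean sphere in a given direction varies from point to point.
We use the strongly curved points of the sphere to obtain the interior
sphere condition and the weakly curved ones to exclude covering balls.
Traps survive small perturbations of the norm and can be lifted from
quotients, which allows us to reach arbitrary Banach spaces.

By dilation, it suffices to treat $r=1$, and we do so in all proofs.

Section~\ref{lower} proves Theorem~\ref{thm:exact}(i).
Section~\ref{traps} introduces traps and gives a criterion for their
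existence. Section~\ref{bochner} completes the proof of
Theorem~\ref{thm:exact}. Section~\ref{infinite} contains an explicit
counterexample in dimension four and the proof of
Theorem~\ref{thm:type}. The two parts of Theorem~\ref{thm:dim} are
proved in Sections~\ref{planes} and~\ref{generic}.

\section{A universal covering radius}\label{lower}

We denote by $B(x;a)$ and $\cB(x;a)$ the open and closed balls with
center $x$ and radius $a$, by $\langle\cdot,\cdot\rangle$ the duality
pairing, and by $|\cdot|$ a Euclidean norm. The space $\ell^p_n$ is
$\R^n$ with the $p$-norm, and $\ell^2_m(Y)$ is the $\ell^2$-sum of $m$
copies of $Y$. For a smooth norm, $J$ is the derivative of
$\frac12\|\cdot\|^2$. Thus, if $\|u\|=1$, then $Ju$ is the unique unit
functional with $\langle Ju,u\rangle=1$. Shrinking a ball toward one of
its points shows that $S_a\subset S_b$ when $b<a$.

\begin{lemma}\label{lem:glue}
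The weak conjecture holds in $X$ if and only if $\rho(X)>0$.
\end{lemma}

\begin{proof}
Sufficiency is clear. Suppose that $\rho(X)=0$. For each $k\geq1$,
choose a closed set $A_k$ satisfying the interior unit-sphere condition
and a point $x_k\in A_k\setminus(A_k)_{1/k}$. After translations, we may
assume that $\|x_j-x_k\|\geq10$ for $j\neq k$. Put
\[
O_k=B(x_k;3)\setminus A_k
\;\;\text{and}\;\;
S=X\setminus\bigcup_kO_k.
\]
A boundary point of $S$ is either at distance $3$ from some $x_k$ or a
point of $B(x_k;3)\cap\bdry A_k$. In the first case it belongs to a
closed unit ball disjoint from $B(x_k;3)$, and in the second to a closed
unit ball inside $A_k$. Either ball lies in $\cB(x_k;5)\setminus O_k$,
and hence in $S$. So $S$ satisfies the interior unit-sphere condition,
while $x_k\in S\setminus S_{1/k}$ for every $k$.
\end{proof}

Assume for the rest of this section that $\kappa=\kappa(X)<\infty$, and
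define
\[
q(e)=\frac12\sup_{x\in X}\Delta(x;e).
\]
Then $\|e\|^2\leq q(e)\leq\kappa\|e\|^2$ and $q(te)=t^2q(e)$ for
$t\in\R$.

\begin{lemma}\label{lem:convex}
For all $z,e\in X$, the function $t\mapsto\|z-te\|^2-q(e)t^2$ is
concave, and the function $t\mapsto\|z-te\|^2-q(e)t^2/\kappa$ is convex.
\end{lemma}

\begin{proof}
The second difference of $t\mapsto\|z-te\|^2$ with step $s$ is
$\Delta(z-te;se)$, which lies between $2s^2q(e)/\kappa$ and $2s^2q(e)$.
The two functions are therefore midpoint concave and midpoint convex,
respectively, and both are continuous.
\end{proof}

The next proof measures the distance to the complement of $S$ by $q$.
Its final step is a non-Euclidean substitute for the averaging of two
sphere equations in \cite[Section~2]{Nour2026}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}(i)]
Boundary points are covered by hypothesis, and the case $S=X$ is
trivial. After a translation, it remains to cover the origin when
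$0\in\operatorname{int}S$ and $S\neq X$. Put
\[
\delta=\inf_{y\notin S}q(y)>0,
\]
and choose $\varepsilon>0$ such that
\begin{equation}\label{eq:eps}
\delta+\kappa(\delta+\varepsilon)\leq(1+\kappa)\,\delta\sqrt{1+\delta}.
\end{equation}
Take $b\notin S$ with $q(b)<\delta+\varepsilon$, and let $a$ be the
point of $[0,b]\cap S$ closest to $b$. Then $a\in\bdry S$,
$q(a)<\delta+\varepsilon$, and $ta\notin S$ for all $t>1$ close to $1$.
Choose $z$ with $\|z-a\|=1$ and $\cB(z;1)\subset S$.

For $t>1$ close to $1$, we have $\|z-ta\|>1$. Comparing the slopes on
$[0,1]$ and $[1,t]$ of the concave function in Lemma~\ref{lem:convex},
with $e=a$, gives
\[
1-q(a)-\|z\|^2\geq-(t+1)q(a).
\]
Letting $t\downarrow1$, we obtain
\[
\sigma:=\|z\|^2-1\leq q(a)<\delta+\varepsilon.
\]
If $\sigma\leq0$, then $0\in\cB(z;1)$ and we are done. Otherwise set
$\lambda=\delta/(\delta+\kappa\sigma)\in(0,1)$. Let $y\notin S$, so that
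$\|z-y\|>1$ and $q(y)\geq\delta$. Apply the convexity statement of
Lemma~\ref{lem:convex}, with $e=y$, at the points $0<1<1/\lambda$. It
yields
\begin{align*}
\frac1\lambda\|\lambda z-y\|^2
&\geq\|z-y\|^2-(1-\lambda)\|z\|^2+\frac{1-\lambda}{\kappa\lambda}\,q(y)\\
&>1-(1-\lambda)\|z\|^2+\sigma=\lambda\|z\|^2.
\end{align*}
Hence $0\in\cB(\lambda z;\lambda\|z\|)\subset S$. This ball has radius
\[
\frac{\delta\sqrt{1+\sigma}}{\delta+\kappa\sigma},
\]
which is at least $1/(1+\kappa)$. This is immediate when
$\sigma\leq\delta$, and it follows from \eqref{eq:eps} when
$\delta<\sigma<\delta+\varepsilon$.
\end{proof}

\section{The trap construction}\label{traps}

In this section $E$ is a finite-dimensional normed space and $0<c<1$.

\begin{definition}\label{def:trap}
A finite set $F\subset B(0;c)\setminus\{0\}$ in $E$ is a
\emph{$c$-trap} if the following hold.
\begin{enumerate}
\item[(T1)] For every unit vector $u$, there is $a\in F$ with
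$\|u-a/c\|<1$.
\item[(T2)] For every $a\in F$, there is a unit functional $\xi_a$ such
that
\[
\|u\pm(a'-a)\|>1
\]
for both signs, all $a'\in F\setminus\{a\}$, and all unit vectors $u$
with $\langle\xi_a,u\rangle=1$.
\end{enumerate}
\end{definition}

We use the Bishop--Phelps theorem \cite{BP}: the norm-attaining
functionals are dense in the dual of every Banach space. It is what
allows the next result to include nonreflexive spaces.

\begin{proposition}\label{prop:lift}
Suppose that $E$ contains a $c$-trap. Then there is $\varepsilon>0$ with
the following property. If $X$ is a Banach space and $j\colon E^*\to X^*$
is a linear map such that
\begin{equation}\label{eq:embed}
(1-\varepsilon)\|\xi\|\leq\|j\xi\|\leq\|\xi\|
\;\;\text{for all }\xi\in E^*,
\end{equation}
then some closed set $S\subset X$ satisfies the interior unit-sphere
condition and has $0\in S\setminus S_c$. In particular, $\rho(X)\leq c$.
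\end{proposition}

\begin{proof}
Let $F$ be a $c$-trap. Given a unit vector $u$, the point $a$ in (T1)
satisfies $\|tu-a\|<c$ for $t=0$ and $t=c$, and hence for all
$t\in[0,c]$. By compactness, we may therefore fix $\eta\in(0,1/2)$ such
that $\eta<\|a\|$ for all $a\in F$,
\begin{equation}\label{eq:block}
\min_{a\in F}\|y-a\|<(1-\eta)c\;\;\text{for all }y\in\cB(0;c),
\end{equation}
and, for distinct $a,a'\in F$,
\begin{equation}\label{eq:pinch}
\|u\pm(a'-a)\|>1+2\eta
\;\;\text{whenever }\|u\|\leq1\text{ and }\langle\xi_a,u\rangle\geq1-2\eta.
\end{equation}
For each $a\in F$, choose a basis $(\xi_{a,i})_i$ of $E^*$ consisting of
unit functionals within distance $\eta$ of $\xi_a$. Choose $\gamma>0$
such that, for every $a\in F$ and $y\in E$,
\[
\max_i|\langle\xi_{a,i},y\rangle|\leq2\gamma
\;\;\Longrightarrow\;\;\|y\|\leq\eta.
\]
Finally, choose $\varepsilon>0$ with $2\varepsilon\leq\eta$ and
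$6\varepsilon<\gamma$.

Let $j$ satisfy \eqref{eq:embed}, and define $T\colon X\to E$ by
$\langle\xi,Tx\rangle=\langle j\xi,x\rangle$. Then $\|T\|\leq1$. The
convex set $T(B(0;1))$ has support function $\xi\mapsto\|j\xi\|$, so it
contains $B(0;1-\varepsilon)$. Choose norm-attaining unit functionals
$\varphi_{a,i}\in X^*$ with
$\|\varphi_{a,i}-j\xi_{a,i}\|\leq2\varepsilon$, and put
\[
O_a=\bigl\{x\in B(0;3):
|\langle\varphi_{a,i},x\rangle-\langle\xi_{a,i},a\rangle|<\gamma
\text{ for all }i\bigr\},
\;\;\;
S=X\setminus\bigcup_{a\in F}O_a.
\]
For $\|x\|\leq3$, the numbers $\langle\varphi_{a,i},x\rangle$ and
$\langle\xi_{a,i},Tx\rangle$ differ by less than $\gamma$. Consequently,
\begin{equation}\label{eq:Oa}
B(0;3)\cap T^{-1}(a)\subset O_a
\;\;\text{and}\;\;
T(\operatorname{cl}O_a)\subset\cB(a;\eta).
\end{equation}
In particular, $0\in S$.

Let $\cB(z;c)$ contain the origin. By \eqref{eq:block}, some $a\in F$
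satisfies $\|a-Tz\|<(1-\varepsilon)c$. Thus $a=Tx$ for some
$x\in B(z;c)$, and $x\in O_a$ by \eqref{eq:Oa}. This proves that
$0\notin S_c$.

Now let $x\in\bdry S$, so that $x\in\operatorname{cl}O_a\setminus O_a$
for some $a$. If $\|x\|=3$, then $x\in\cB(4x/3;1)\subset S$. Otherwise,
\[
\langle\varphi_{a,i},x\rangle-\langle\xi_{a,i},a\rangle=s\gamma
\]
for some $i$ and some $s\in\{-1,1\}$. Choose a unit vector $v$ with
$\langle\varphi_{a,i},v\rangle=1$. The ball $\cB(x+sv;1)$ contains $x$.
It misses $O_a$, because $s\varphi_{a,i}$ attains its minimum over this
ball at $x$. Moreover, $u=Tv$ satisfies $\|u\|\leq1$ and
$\langle\xi_a,u\rangle\geq1-2\varepsilon-\eta\geq1-2\eta$. If
$x'\in O_{a'}$ with $a'\neq a$, then \eqref{eq:Oa} and \eqref{eq:pinch}
give
\[
\|x+sv-x'\|\geq\|su+a-a'\|-2\eta>1.
\]
Hence $\cB(x+sv;1)\subset S$, which proves the sphere condition.
\end{proof}

We next obtain traps from the second derivative of the norm.

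\begin{lemma}\label{lem:second}
Let $E$ be smooth and strictly convex, let $f=\frac12\|\cdot\|^2$, and
let $w_1,\ldots,w_N\in E$ be linearly independent. Suppose that $f$ is
$C^2$ in a neighborhood of
\[
\Sigma=\{u:\|u\|=1\text{ and }\langle Ju,w_k\rangle=0\text{ for all }k\},
\]
and write $Q_u(w)=f''(u)[w,w]$. For each $k$, let $v_k\in\Sigma$, and
let $T_k=-T_k$ be a nonempty finite subset of $\ker Jv_k$. Assume that
\begin{enumerate}
\item[(a)] $Q_{v_k}(w_k)>0$, and
$2|\langle Jv_k,\tau\rangle|<Q_{v_k}(w_k\pm w_j)$ for $j\neq k$ and
$\tau\in T_j$;
\item[(b)] for each $u\in\Sigma$, there are $k$ and $\tau\in T_k$ with
$2c\langle Ju,\tau\rangle>Q_u(w_k)$.
\end{enumerate}
Then, for all sufficiently small $d>0$, the set
\[
F_d=\{\pm dw_k+d^2\tau:1\leq k\leq N,\ \tau\in T_k\}
\]
is a $c$-trap.
\end{lemma}

\begin{proof}
For small $d$, we have $F_d\subset B(0;c)\setminus\{0\}$. To prove (T2)
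at $a=sdw_k+d^2\tau$, where $s=\pm1$, take $\xi_a=Jv_k$. By strict
convexity, only $u=v_k$ has to be considered. Let
$a'=s'dw_j+d^2\tau'$ be another point of $F_d$. If $(j,s')=(k,s)$, then
$a'-a$ is a nonzero vector of $\ker Jv_k$, and strict convexity gives
$\|v_k\pm(a'-a)\|>1$. Otherwise,
\[
f\bigl(v_k\pm(a'-a)\bigr)
=\frac12\pm d^2\langle Jv_k,\tau'\rangle
+\frac{d^2}2Q_{v_k}(s'w_j-sw_k)+o(d^2).
\]
By (a), this exceeds $1/2$ for small $d$. Here we use that
$\langle Jv_k,\tau'\rangle=0$ when $j=k$.

Suppose that (T1) fails for a sequence $d_m\downarrow0$ and unit vectors
$u_m$. We may assume that $u_m\to u$. If $\langle Ju,w_k\rangle\neq0$
for some $k$, then a suitable $a\in F_{d_m}$ gives
\[
f(u_m-a/c)=\frac12-\frac{d_m}c|\langle Ju,w_k\rangle|+o(d_m)<\frac12
\]
for large $m$, a contradiction. Thus $u\in\Sigma$. Take $k$ and $\tau$
from (b), and let $a=s_md_mw_k+d_m^2\tau$, with the sign chosen so that
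$s_m\langle Ju_m,w_k\rangle\geq0$. Since $f''$ is continuous near $u$,
\[
f(u_m-a/c)\leq\frac12-\frac{d_m^2}{c}\langle Ju,\tau\rangle
+\frac{d_m^2}{2c^2}Q_u(w_k)+o(d_m^2)<\frac12
\]
for large $m$. This is again a contradiction.
\end{proof}

\section{The optimal radius in Bochner spaces}\label{bochner}

We say that a finite-dimensional space $G$ \emph{almost embeds} in $Y$
if, for every $\varepsilon>0$, some linear map $G\to Y$ satisfies the
inequalities in \eqref{eq:embed}. We first reduce to smooth norms by the
standard device of averaging over a group of linear maps; compare
\cite[Section~3.4]{Schneider}.

\begin{lemma}\label{lem:smooth}
Let $Y$ be a nonzero Banach space and let $0<K<\kappa(Y)$. There are a
normed space $G$ with $2\leq\dim G<\infty$ and a vector
$\zeta\in G\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item[(i)] The space $G$ almost embeds in $\ell^2(Y)$.
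\item[(ii)] The function $\frac12\|\cdot\|_G^2$ is $C^2$ on
$G\setminus\{0\}$, and its Hessian quadratic form $H_\xi$ is positive
definite at every $\xi\neq0$.
\item[(iii)] The numbers $\alpha=\min_{\xi\neq0}H_\xi(\zeta)$ and
$\beta=\max_{\xi\neq0}H_\xi(\zeta)$ satisfy $\beta>K\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x,y,\zeta\in Y$ with
\begin{equation}\label{eq:witness}
\Delta(x;\zeta)>K\Delta(y;\zeta).
\end{equation}
Let $G$ be the vector space $\operatorname{span}\{x,y,\zeta\}\oplus\R$,
and let $\|\cdot\|_0$ be its $\ell^2$-sum norm. With this norm it embeds
isometrically in $\ell^2_2(Y)$. Fix a Euclidean norm $|\cdot|$ on $G$, a
number $t>0$, and a probability measure $\nu$ on $GL(G)$ having a
smooth, compactly supported density with respect to Haar measure. Put
\[
\|\xi\|_G^2=\int\|A\xi\|_0^2\,d\nu(A)+t|\xi|^2.
\]
This defines a norm. Approximating $\nu$ by finitely supported measures
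proves (i), since Euclidean spaces embed isometrically in $\ell^2(Y)$.
For fixed $\xi\neq0$, a change of variables shows that
$A'\mapsto\int\|AA'\xi\|_0^2\,d\nu(A)$ is smooth on $GL(G)$. As
$A'\mapsto A'\xi$ is a submersion, $\|\cdot\|_G^2$ is smooth away from
the origin. The integral term is convex, so $H_\xi\geq t|\cdot|^2$,
which proves (ii).

If $t$ is small and $\nu$ is supported close to the identity, then
\eqref{eq:witness} remains true for $\|\cdot\|_G$. By homogeneity,
$H_{s\xi}=H_\xi$ for $s\neq0$, so $\alpha$ and $\beta$ are attained. For
the norm $\|\cdot\|_G$ and every $z\in G$,
\[
\Delta(z;\zeta)=2\int_{-1}^1(1-|s|)H_{z+s\zeta}(\zeta)\,ds
\in[2\alpha,2\beta].
\]
Together with \eqref{eq:witness}, this proves (iii).
\end{proof}

\begin{proposition}\label{prop:bochner}
Let $Y$ be a nonzero Banach space and let $1/(1+\kappa(Y))<c<1$. There
is a finite-dimensional normed space $E$ containing a $c$-trap such that
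$E^*$ almost embeds in $\ell^2(Y)$.
\end{proposition}

\begin{proof}
Choose $0<K<\kappa(Y)$ with $c>1/(1+K)$, and apply
Lemma~\ref{lem:smooth}. Then $1/(c\beta)<1/\alpha+1/\beta$. Since
$\dim G\geq2$ and $\xi\mapsto H_\xi(\zeta)$ is continuous, there are
linearly independent $\xi_1,\xi_2\in G$ and a number $\delta$ such that
\begin{equation}\label{eq:delta}
\frac1{cH_{\xi_2}(\zeta)}<\delta<\frac1{H_{\xi_1}(\zeta)}+\frac1\beta.
\end{equation}
For $N\geq2$ and $1\leq k\leq N$, let
$\theta_k=(\cos(k\pi/N),\sin(k\pi/N))$, and let $\theta_k^\perp$ be its
rotation by $\pi/2$. Define injective maps $L_k\colon\R^2\to G$ by
\[
L_k\theta=(\theta\cdot\theta_k)\,\xi_1+(\theta\cdot\theta_k^\perp)\,\xi_2.
\]
Every unit vector $\theta$ is within angle $\pi/(2N)$ of one of the
vectors $\pm\theta_k^\perp$. By the first inequality in
\eqref{eq:delta}, we can therefore fix $N$ so large that
\begin{equation}\label{eq:net}
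\min_{|\theta|=1}\ \max_k
\left(c\delta\,|\theta\cdot\theta_k^\perp|
-\frac1{H_{L_k\theta}(\zeta)}\right)>0.
\end{equation}

For $t>0$, equip $\R^2\times\R^N$ with the norm
\[
\|(\theta,s)\|_*^2=|\theta|^2+\sum_{k=1}^N\|tL_k\theta+s_k\zeta\|_G^2,
\]
and let $E$ be $\R^2\times\R^N$ with the dual norm. Then $E^*$ embeds
isometrically in the $\ell^2$-sum of $\ell^2_2$ and $\ell^2_N(G)$, so it
almost embeds in $\ell^2(Y)$. The function $h=\frac12\|\cdot\|_*^2$ is
$C^1$ and strictly convex. Hence $E$ is strictly convex and smooth, and
$J$ is the inverse of $h'$.

We apply Lemma~\ref{lem:second} with $w_k=(0,e_k)$, where $(e_k)$ is the
standard basis of $\R^N$. The set $\Sigma$ consists of the points
$u(\theta)$, $|\theta|=1$, defined by
\[
Ju(\theta)=\frac{(\theta,0)}{\|(\theta,0)\|_*}.
\]
Here $\|(\theta,0)\|_*\geq1$, and this norm tends to $1$ uniformly as
$t\downarrow0$. The function $h$ is $C^2$ near $Ju(\theta)$, where its
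Hessian is the positive definite form
\[
(\theta',s)\longmapsto
|\theta'|^2+\sum_{k=1}^NH_{L_k\theta}(tL_k\theta'+s_k\zeta).
\]
By the inverse function theorem, $f$ is $C^2$ near $\Sigma$, and
$f''(u(\theta))$ is the inverse of this Hessian. As $t\downarrow0$, the
displayed form converges to
$|\theta'|^2+\sum_ks_k^2H_{L_k\theta}(\zeta)$. Consequently,
\begin{equation}\label{eq:limit}
Q_{u(\theta)}\Bigl(\sum_ky_kw_k\Bigr)
\longrightarrow\sum_k\frac{y_k^2}{H_{L_k\theta}(\zeta)},
\end{equation}
uniformly for $|\theta|=1$ and bounded $y$. Set
\[
v_k=u(\theta_k)
\;\;\text{and}\;\;
T_k=\Bigl\{\pm\frac\delta2(\theta_k^\perp,0)\Bigr\}\subset\ker Jv_k.
\]
We have $Q_{v_k}(w_k)>0$. For $j\neq k$ and $\tau\in T_j$, we have
$2|\langle Jv_k,\tau\rangle|\leq\delta$, whereas $L_k\theta_k=\xi_1$
gives
\[
\lim_{t\downarrow0}Q_{v_k}(w_k\pm w_j)
=\frac1{H_{\xi_1}(\zeta)}+\frac1{H_{L_j\theta_k}(\zeta)}
\geq\frac1{H_{\xi_1}(\zeta)}+\frac1\beta>\delta.
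\]
Thus condition (a) holds for small $t$. Condition (b) holds for small
$t$ by \eqref{eq:net} and \eqref{eq:limit}. Hence $E$ contains a
$c$-trap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(ii)]
The quantity $\Delta(x;e)$ in $Z$ is the sum, or the integral, of the
corresponding quantities in $X$. Since $X$ embeds isometrically in $Z$,
it follows that $\kappa(Z)=\kappa(X)$. The dual $Z^*$ contains
$\ell^2(X^*)$ isometrically. For $Z=L^2([0,1];X)$, this is seen by using
functions that are constant on each of countably many disjoint
intervals. Part (i), Proposition~\ref{prop:bochner} with $Y=X^*$, and
Proposition~\ref{prop:lift} now give
\begin{equation}\label{eq:sandwich}
\frac1{1+\kappa(X)}\leq\rho(Z)\leq\frac1{1+\kappa(X^*)}.
\end{equation}
In particular, $\kappa(X^*)\leq\kappa(X)$ for every nonzero Banach space
$X$. Applying this to $X^*$ and using $X\subset X^{**}$, we obtain
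\[
\kappa(X)\leq\kappa(X^{**})\leq\kappa(X^*).
\]
Both inequalities in \eqref{eq:sandwich} are therefore equalities.

The final assertions follow from Lemma~\ref{lem:glue} and the
descriptions of the cases $\kappa(X)=1$ and $\kappa(X)<\infty$ in the
introduction. Only the isomorphism remains to be justified. If
$\kappa=\kappa(X)<\infty$, then
$2\|e\|^2/\kappa\leq\Delta(x;e)\leq2\kappa\|e\|^2$. By induction,
\[
\frac1\kappa\sum_i\|x_i\|^2
\leq\mathbb E\Bigl\|\sum_i\epsilon_ix_i\Bigr\|^2
\leq\kappa\sum_i\|x_i\|^2
\]
for independent random signs $\epsilon_i$. Thus $X$ has type $2$ and
cotype $2$, and such a space is isomorphic to a Hilbert space by
Kwapie\'n's theorem \cite{Kwapien}.
\end{proof}

\section{Counterexamples in infinite dimensions}\label{infinite}

We begin with $\ell^p_n$. The cases $p<2$ and $p>2$ require different
traps. In the first case, eight points in dimension four suffice.

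\begin{example}\label{ex:lp}
Let $1<p<s<2$ and $0<c<1$. In $\ell^p_4$, consider the unit vectors
\begin{align*}
v_1&=2^{-1/p}(1,1,0,0),& w_1&=2^{-1/p}(1,-1,0,0),\\
v_2&=2^{-1/p}(0,0,1,1),& w_2&=2^{-1/p}(0,0,1,-1).
\end{align*}
For all sufficiently small $d>0$, the set
\[
F_d=\{\pm dw_k\pm d^sv_k:k=1,2\}
\]
is a $c$-trap. Hence the weak conjecture fails in $\ell^p_4$, although
this space is uniformly convex and uniformly smooth.

To check (T2), suppose by symmetry that $a=\pm dw_1\pm d^sv_1$, and take
$\xi_a=Jv_2$. If $a'\neq a$ is also supported on the first two
coordinates, then
\[
\|v_2\pm(a'-a)\|^p=1+\|a'-a\|^p>1.
\]
If $a'$ is supported on the last two, then testing against $Jv_2$ and
$Jw_1$ gives
\[
\|v_2\pm(a'-a)\|^p=\|v_2\pm a'\|^p+\|a\|^p\geq(1-d^s)^p+d^p.
\]
This exceeds $1$ for small $d$, because $s>p$.

Suppose that (T1) fails for $d_m\downarrow0$ and unit vectors
$u_m\to u$. As in Lemma~\ref{lem:second}, the first-order term forces
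$\langle Ju,w_k\rangle=0$ for $k=1,2$. Thus $u=t_1v_1+t_2v_2$, and we
may assume that $t_1>0$. The function $|x_1|^p+|x_2|^p$ is $C^2$ near
the first two coordinates of $u$, since neither vanishes. Let
$a=\pm d_mw_1+d_m^sv_1$, with the sign chosen so that
$\langle Ju_m,\pm w_1\rangle\geq0$. Then
\[
\|u_m-a/c\|^p\leq1-\frac{d_m^s}{c}\bigl(pt_1^{p-1}+o(1)\bigr)+O(d_m^2).
\]
Since $s<2$, this is less than $1$ for large $m$, a contradiction.
\end{example}

\begin{lemma}\label{lem:lp}
Let $2<p<\infty$, $N\geq2$, and $5N^{2/p-1}<c<1$. Then $\ell^p_{2N}$
contains a $c$-trap.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:second} with
\[
w_k=e_{2k-1}-e_{2k}
\;\;\text{and}\;\;
v_k=2^{-1/p}(e_{2k-1}+e_{2k}).
\]
The function $f$ is $C^2$ away from the origin. For $\|u\|=1$ and
$\langle Ju,y\rangle=0$, we have
$Q_u(y)=(p-1)\sum_i|u_i|^{p-2}y_i^2$. The set $\Sigma$ consists of the
vectors $u=\sum_kt_kv_k$ with $\sum_k|t_k|^p=1$, and for these
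\[
Q_u\Bigl(\sum_ky_kw_k\Bigr)=M\sum_k|t_k|^{p-2}y_k^2,
\;\;\;M=2^{2/p}(p-1).
\]
Let $V_k$ be the subspace of vectors vanishing at the coordinates $2k-1$
and $2k$. Choose a finite symmetric set $T_k\subset V_k$ of vectors of
norm $M/4$ such that
\[
\max_{\tau\in T_k}\langle\xi,\tau\rangle\geq\frac M5\,\|\xi|_{V_k}\|
\;\;\text{for every functional }\xi.
\]
Then $T_k\subset\ker Jv_k$. Condition (a) holds because
$Q_{v_k}(w_k)=Q_{v_k}(w_k\pm w_j)=M$ for $j\neq k$. Given $u\in\Sigma$,
choose $k$ with $|t_k|^p\leq1/N$. The restriction of $Ju$ to $V_k$ has
norm $(1-|t_k|^p)^{1-1/p}\geq1/2$. Hence some $\tau\in T_k$ satisfies
\[
2c\langle Ju,\tau\rangle\geq\frac{cM}5>MN^{2/p-1}\geq Q_u(w_k),
\]
which is condition (b).
\end{proof}

For an infinite-dimensional Banach space $Y$, let $p_Y$ be the supremum
of its types and $q_Y$ the infimum of its cotypes. The Maurey--Pisier
theorem \cite{MP}, see also \cite[Chapter~13]{MS}, states that
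$\ell^s_n$ almost embeds in $Y$ for every $n$ and every
$s\in[p_Y,2]\cup\{q_Y\}$. We also use two duality results. If $Y$ has
type $p$, then $Y^*$ has cotype $p/(p-1)$. If $p_Y>1$ and $Y$ has cotype
$q$, then $Y^*$ has type $q/(q-1)$, by Pisier's $K$-convexity theorem
\cite{Pisier}.

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Put $Y=X^*$. If $p_Y<2$, choose $s\in(p_Y,2)$, and let $p>2$ be its
conjugate exponent. The dual of $\ell^p_{2N}$ almost embeds in $X^*$ for
every $N$. Lemma~\ref{lem:lp} and Proposition~\ref{prop:lift} then give
$\rho(X)=0$.

If $q_Y>2$, then $\ell^s_4$ almost embeds in $X^*$ for some
$s\in(2,\infty)$. Indeed, we can take $s=q_Y$ when $q_Y$ is finite. When
$q_Y=\infty$, any $s$ will do, since every finite-dimensional space is
arbitrarily close to a subspace of some $\ell^\infty_n$.
Example~\ref{ex:lp} and Proposition~\ref{prop:lift} again give
$\rho(X)=0$.

Thus $\rho(X)>0$ implies $p_Y=q_Y=2$. By duality, $X^{**}$, and hence
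$X$, has every type less than $2$ and every cotype greater than $2$.
These properties pass to subspaces and isomorphic spaces. They fail for
$c_0$ and for $\ell^p$ with $p\neq2$.
\end{proof}

\section{Normed planes}\label{planes}

As in the Euclidean argument of Nour and Takche \cite{NTplane}, we
enlarge a ball until it has three points on the boundary of $S$. Their
angle computation is replaced here by a classical family of hexagons
inscribed in the unit circle $\mathbb S$. We use two facts about
strictly convex planes; see \cite[Section~3]{MSW}.
\begin{enumerate}
\item[(P1)] Two distinct circles meet in at most two points.
\item[(P2)] For $u\in\mathbb S$, the distance $\|u-v\|$ increases
strictly from $0$ to $2$ as $v$ moves from $u$ to $-u$ along either half
of $\mathbb S$.
\end{enumerate}
For $0<\|e\|<1$, put
\[
N(e)=\{u\in\mathbb S:\|u-e\|<1\}.
\]
By (P1), this is an open arc, and $N(-e)=-N(e)$.

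\begin{lemma}\label{lem:arcs}
In a strictly convex plane, no three arcs of the form $N(e)$ are
pairwise disjoint.
\end{lemma}

\begin{proof}
Let $\sigma(u)$ be the first point of $\mathbb S$ at distance $1$ from
$u$ in the counterclockwise direction. By (P2), $\sigma$ is a
homeomorphism of $\mathbb S$. It has no fixed point, so it preserves
orientation. The unit vector $\sigma(u)-u$ is at distance $1$ from
$\sigma(u)$ and lies counterclockwise from it. Hence
$\sigma^2(u)=\sigma(u)-u$ and $\sigma^3(u)=-u$, so six steps of $\sigma$
make exactly one turn.

Let $\hat e=e/\|e\|$. If $u\in\mathbb S$ and $\|u-\hat e\|\leq1$, then
\[
u-e=(1-\|e\|)u+\|e\|(u-\hat e)
\]
has norm less than $1$, by strict convexity. Thus $N(e)$ contains the
closed arc from $\sigma^{-1}(\hat e)$ to $\sigma(\hat e)$. If three arcs
$N(e)$ were pairwise disjoint, we would obtain three disjoint closed
arcs $[y_i,\sigma^2(y_i)]$. Order them counterclockwise and lift to an
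angular coordinate. Then
\[
\sigma^2(y_1)<y_2,\;\;\;\sigma^2(y_2)<y_3,\;\;\;\sigma^2(y_3)<y_1+2\pi.
\]
Monotonicity gives $\sigma^6(y_1)<y_1+2\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}(i)]
We first reduce to smooth, strictly convex norms. Let $K$ be the unit
ball, and let $K'$ be a smooth, strictly convex unit ball with
$K\subset K'\subset(1+\varepsilon)K$. The set $P=\{z:z+K\subset S\}$ is
closed, and $\bdry S\subset P+K$. Therefore $S'=S\cup(P+K')$ is closed
and satisfies the interior unit-sphere condition for $K'$. Also
$S'\subset S+\varepsilon K$. If the result holds for $K'$, then each
$x\in S$ satisfies
$x\in z_\varepsilon+\frac12K'\subset S+\varepsilon K$ for some
$z_\varepsilon$. Letting $\varepsilon\downarrow0$ along a subsequence
proves the result for $K$.

Assume now that the norm is smooth and strictly convex, and suppose that
$x\in S\setminus S_{1/2}$. Then $x\in\operatorname{int}S$ and $S\neq X$.
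Call a closed ball $C$ \emph{admissible} if $x\in C\subset S$, and call
the points of $C\cap\bdry S$ its \emph{contact points}. Every admissible
ball has radius less than $1/2$. In the first two steps, $a$ is a
contact point of an admissible ball $C=\cB(a+\lambda w;\lambda)$, where
$w\in\mathbb S$.

\smallskip
\emph{Step 1. If $\langle Jw,v\rangle>0$, there is $u\in\mathbb S$ with
$\cB(a+u;1)\subset S$ and $\langle Ju,v\rangle\geq0$.}
For small $t>0$, the point $a+tv$ is interior to $C$. We can thus choose
$t_m\downarrow0$ and $b_m\notin S$ with $b_m\to a$ and
$b_m+t_mv\in C$. Let $a_m$ be the first point of $S$ on the segment from
$b_m$ to $b_m+t_mv$. It is a boundary point, so
$\cB(a_m+u_m;1)\subset S$ for some $u_m\in\mathbb S$. For small $t>0$ we
have $a_m-tv\notin S$, and hence $\|u_m+tv\|>1$. This gives
$\langle Ju_m,v\rangle\geq0$. Any limit point $u$ of $(u_m)$ has the
required properties.

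\smallskip
\emph{Step 2. Let $C_m$ be closed balls converging to $C$ and having $a$
on their boundaries. If $b_m\in C_m\setminus S$, then $a$ is not a limit
point of $(b_m)$.}
Otherwise, after passing to a subsequence, $b_m\to a$ and
$(b_m-a)/\|b_m-a\|\to\tau$. Since $b_m\in C_m$, we have
$\langle Jw,\tau\rangle\geq0$. Since $b_m\notin S$, every ball
$\cB(a+tu;t)\subset S$ with $u\in\mathbb S$ satisfies
$\langle Ju,\tau\rangle\leq0$. In particular,
$\langle Jw,\tau\rangle=0$. Step~1 with $v=\tau+\varepsilon w$ now gives
$u_\varepsilon\in\mathbb S$ such that $\cB(a+u_\varepsilon;1)\subset S$
and
\[
-\varepsilon\langle Ju_\varepsilon,w\rangle
\leq\langle Ju_\varepsilon,\tau\rangle\leq0.
\]
A limit point $u$ as $\varepsilon\downarrow0$ satisfies
$\langle Ju,\tau\rangle=0$ and $\langle Ju,w\rangle\geq0$. In the plane,
this forces $u=w$. But then $x\in C\subset\cB(a+w;1)\subset S$, a
contradiction.

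\smallskip
\emph{Step 3. Some admissible ball has three contact points.}
Let $a$ be a point of $\bdry S$ nearest to $x$, and put
$w=(x-a)/\|x-a\|$. The ball $\cB(a+tw;t)$ is admissible for
$t=\|x-a\|$. Let $C$ be the largest admissible ball of this form. Points
outside $S$ in slightly larger balls of the family accumulate at a
contact point $b$ of $C$, and $b\neq a$ by Step~2.

Choose a unit functional $\psi$ with $\psi(b)=\psi(a)\leq\psi(x)$, and
let $\Pi=\{\psi\geq\psi(a)\}$. For $-1<s<1$, let $\ell(s)$ be the length
of the chord $K\cap\{\psi=-s\}$. Let $C_s$ be the image of $K$ under the
positive homothety taking this chord onto $[a,b]$. The balls $C_s$
depend continuously on $s$, and $C=C_{s_0}$ for some $s_0$. The radius
of $C_s$ is $\|b-a\|/\ell(s)$, which tends to infinity as $s\uparrow1$.
Moreover,
\[
\max_{C_s}\psi-\psi(a)=\|b-a\|\,\frac{1+s}{\ell(s)},
\]
which increases strictly with $s$ because $\ell$ is strictly concave. By
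(P1), the boundaries of two of these balls meet only at $a$ and $b$.
Hence $C_s\cap\Pi$ increases with $s$, and $x\in C_s$ for $s\geq s_0$.
There is therefore a largest $s_1\in[s_0,1)$ for which $C_{s_1}$ is
admissible. Points of $C_s\setminus S$ accumulate, as $s\downarrow s_1$,
at a contact point of $C_{s_1}$. By Step~2, it differs from $a$ and $b$.

\smallskip
\emph{Step 4. Conclusion.}
Let $a_1,a_2,a_3$ be distinct contact points of an admissible ball $C$.
Their mutual distances are less than $1$. By Lemma~\ref{lem:arcs}, two
of the arcs $N(a_2-a_1)$, $N(a_3-a_2)$, $N(a_1-a_3)$ meet. After a
cyclic relabeling, these are the first and the last. Then
\[
W=N(a_2-a_1)\cup N(a_3-a_1)
\]
contains a pair of opposite points. Write
$C=\cB(a_1+\lambda w;\lambda)$. By strict convexity,
$C\setminus\{a_1\}\subset B(a_1+w;1)$, so $w$ belongs to both arcs
forming $W$. Thus $W$ is open and connected. Since it contains opposite
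points, it contains a closed half of $\mathbb S$ having $w$ in its
relative interior.

The map $J$ is an odd homeomorphism between the unit circles. This half
is therefore $\{u\in\mathbb S:\langle Ju,v\rangle\geq0\}$ for some $v$
with $\langle Jw,v\rangle>0$. Step~1 gives $u\in W$ with
$\cB(a_1+u;1)\subset S$. By the definition of $W$, the interior of this
ball contains $a_2$ or $a_3$. This is impossible, since both points lie
on $\bdry S$.
\end{proof}

\section{Generic counterexamples in dimensions three and higher}
\label{generic}

We now show that, in dimension three, a small cylindrical patch on the
unit sphere is enough to destroy the conjecture.

\begin{lemma}\label{lem:three}
Every norm on $\R^3$ is a limit of norms for which $\R^3$ contains a
$c$-trap for every $c\in(0,1)$.
\end{lemma}

\begin{proof}
We may start from a strictly convex unit ball $K_0$. By Auerbach's
lemma, we can choose coordinates in which the basis vectors $e_i$ and
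the coordinate functionals $y_i$ all have norm one. Let $D$ be the
Euclidean unit ball. For $0<\varepsilon<1/2$, put
\[
K_1=\{y\in K_0:\varepsilon|y_1|+|y_3|\leq1-\varepsilon\}
\;\;\text{and}\;\;
K=K_1+\varepsilon D.
\]
Then $K\to K_0$ as $\varepsilon\downarrow0$, and the norm $\|\cdot\|$
with unit ball $K$ is $C^1$ away from the origin. The exposed faces of
$K$ are translates of those of $K_1$. Hence $y_1$ attains its maximum on
$K$ at a single point $u^*$, and $y_3$ attains its maximum $h$ on a
segment $\Phi$ parallel to $e_2$.

There are $\ell,\eta>0$ such that every $y\in K$ with $y_3>h-\eta$ has
the following two properties:
\begin{enumerate}
\item[(a)] the line $y+\R e_2$ meets $K$ in a segment containing a
translate of $[-\ell,\ell]e_2$;
\item[(b)] $\|y-\gamma e_3\|<1$ for $0<\gamma\leq\eta$.
\end{enumerate}
For (a), write $y=y'+\varepsilon b$ with $y'\in K_1$ and $b\in D$. Then
$y'_3>1-\varepsilon-\eta$ and $|y'_1|<\eta/\varepsilon$. For small
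$\eta$, the point $(y'_1,0,y'_3)$ is thus close to the interior point
$(1-\varepsilon)e_3$ of $K_0$. The additional constraint defining $K_1$
does not involve $y_2$. So $(y'_1,t,y'_3)\in K_1$ for $|t|\leq\ell$,
with $\ell$ independent of $y$. Property (b) holds for small $\eta$
because the derivative of the norm in the direction $e_3$ is positive
near $\Phi$.

Fix $c\in(0,1)$. We claim that
\[
F=c\,\{\pm\alpha e_1,\ \pm\beta e_2\pm\gamma e_3\}
\]
is a $c$-trap if $\beta$, then $\alpha$, and then $\gamma$ are chosen
positive and sufficiently small.

Let $u$ be a unit vector. If $u_3>h-\eta$ and $\beta\leq\ell$, then (a)
shows that one of the points $u\pm\beta e_2$ lies in $K$, and (b) gives
(T1) for $u$. The case $u_3<-h+\eta$ is symmetric. The remaining unit
vectors form a compact set on which $Ju$ is never proportional to $y_3$.
On this set there is therefore $\sigma>0$ such that
$|\langle Ju,e_1\rangle|\geq\sigma$ or
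$|\langle Ju,e_2\rangle|\geq\sigma$. By uniform differentiability, for
small $\alpha$ and $\beta$ independent of $u$, we have, respectively,
\[
\min_\pm\|u\pm\alpha e_1\|<1
\;\;\text{or}\;\;
\min_\pm\|u\pm\beta e_2\|\leq1-\frac{\sigma\beta}2.
\]
Taking $\gamma\|e_3\|<\sigma\beta/2$ completes the proof of (T1).

For $a=c(\pm\beta e_2\pm\gamma e_3)$, let $\xi_a$ be the unit functional
that is a positive multiple of $y_1$. We have $\|u^*+v\|>1$ for every
nonzero $v$ with $v_1=0$. This proves (T2) when $a'$ is another point of
the same form. It also gives $\|u^*\pm c\beta e_2\|>1$, and hence (T2)
for $a'=\pm c\alpha e_1$ when $\alpha$ and $\gamma$ are small.

For $a=\pm c\alpha e_1$, take $\xi_a=y_3/h$. If $u\in\Phi$, $t\neq0$,
and $t'\in\R$, then $u+te_1+t'e_2$ has third coordinate $h$ but is not
in $\Phi$, so its norm exceeds $1$. This proves (T2) for $a'=-a$. By
compactness of $\Phi$, it also proves (T2) for the other four points
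when $\gamma$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}(ii)]
The equivalent norms form an open subset of the complete metric space of
continuous seminorms on $X$, and hence a Baire space. It suffices to
show that, for each $c\in(0,1)$, the set of norms with $\rho\leq c$ has
dense interior.

Fix an equivalent norm $\|\cdot\|$, a bounded linear surjection
$T\colon X\to\R^3$, and $\varepsilon\in(0,1)$. Let $K_0$ be the closure
of $T(B(0;1))$. By Lemma~\ref{lem:three} and a rescaling, there is a
unit ball $K$ with
\[
(1-\varepsilon)K_0\subset K\subset K_0
\]
whose normed space $E$ contains a $c$-trap. Define
\[
\|x\|'=\max\{\|x\|,\|Tx\|_E\}.
\]
Then $\|x\|\leq\|x\|'\leq\|x\|/(1-\varepsilon)$, and $T$ maps the open
unit ball of $\|\cdot\|'$ onto the interior of $K$. Thus $T^*$ embeds
$E^*$ isometrically in the dual of $(X,\|\cdot\|')$. For every norm
sufficiently close to $\|\cdot\|'$, a scalar multiple of $T^*$ satisfies
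the hypothesis of Proposition~\ref{prop:lift}. All these norms have
$\rho\leq c$, as required.
\end{proof}

\begin{remark}
Hilbert spaces have the largest covering radius among
infinite-dimensional Banach spaces. Indeed, by Dvoretzky's theorem
\cite{MS}, every $\ell^2_n$ almost embeds in $X^*$ when
$\dim X=\infty$. Proposition~\ref{prop:bochner} with $Y=\R$ and
Proposition~\ref{prop:lift} then give $\rho(X)\leq1/2$.
\end{remark}

\begin{remark}
By Theorem~\ref{thm:exact}, a Banach space $X$ is isomorphic to a
Hilbert space if and only if it has an equivalent norm for which the
weak conjecture holds in $\ell^2(X)$. We have not determined whether
$\ell^2(X)$ can be replaced here by $X$ itself. By
Theorem~\ref{thm:type}, a space preventing this would be non-Hilbertian
and yet have type $2-\varepsilon$ and cotype $2+\varepsilon$ for every
$\varepsilon>0$.
\end{remark}

\section*{Use of artificial intelligence tools}
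This paper, including its proofs, was written by an AI assistant
(Claude, Anthropic).

\end{document}
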